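\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\qeq}{q_{\rm eq}}

\title{Rigorous Bounds on Aging\\ in Short-Ranged Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aging of the Edwards--Anderson Ising spin glass after a quench is studied analytically in any dimension $d\ge2$, for the two-sublattice heat-bath dynamics used in simulations. We prove an inequality, valid at every temperature, that limits the speed of relaxation in terms of the equilibrium response to a weak field. Wherever the equilibrium order parameter $q$ is positive, it shows that the excess free energy per spin $f(t)$ is at least of order $q/(u\ln^2u)$ at some time $u$ in every late interval $[t,t^d]$. No picture of the ordered phase is assumed. Within the droplet theory this bounds the exponent of domain growth by $z(T)\ge d-\theta$. We also prove that the time-averaged spin autocorrelation function stays above $q-o(1)$ for all time lags $\tau\ll1/f(t_w)$.
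\end{abstract}

\section{Introduction}

Below its transition temperature a spin glass (SG) does not equilibrate on accessible time scales, and its properties depend on its age. In short-ranged models this regime is usually described by the size $R(t)$ of the regions ordered a time $t$ after a quench, and by the spin autocorrelation function $C(\tau;t_w)$. Hukushima, Yoshino and Takayama \cite{HYT} measured both in the four-dimensional Edwards--Anderson (EA) model. They found a crossover of $R(t)$ from the critical power law to slower growth, and droplet scaling of $C$ in the quasi-equilibrium regime. Later simulations refined this analysis \cite{YHT,BB}. Runs of $10^{11}$ steps in three dimensions are fitted by $R\sim t^{1/z(T)}$ with $z(T)\propto1/T$ \cite{Janus}. These results are fits over finite ranges of time, and their extrapolation depends on whether one adopts the droplet picture or replica symmetry breaking. Here we prove bounds that hold at arbitrarily long times and in either picture.

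We first recall what the droplet theory \cite{FH} predicts. A domain wall of size $R$ costs a free energy of order $R^\theta$. The excess free energy per spin should therefore behave as
\begin{equation}
 f(t)\propto R(t)^{\theta-d},
 \label{droplet}
\end{equation}
and the excess energy does follow this law in simulations \cite{KYT,YHT}. The off-equilibrium correction to $C(\tau;t_w)$ at fixed $\tau$ is predicted to be proportional to the same power of $R(t_w)$. Thus $f$ governs both the growth law and the quasi-equilibrium regime. Unlike $R$, it is defined without reference to domains, and it will be our main object.

Few exact statements are available. Holley \cite{Holley} used the decrease of the free energy to show that translation-invariant stochastic Ising models approach the Gibbs states, without a rate. Newman and Stein \cite{NS} related the dynamics after a quench to the structure of pure states, also qualitatively. The known inequalities between lengths and times \cite{MS}, and the bound $z\ge2$ for the ferromagnet \cite{MSW}, concern equilibrium dynamics. Kohn and Otto \cite{KO} obtained time-averaged bounds on coarsening for the Cahn--Hilliard equation, where the phases and the interfaces are known explicitly. The closest work is that of Cugliandolo, Dean and Kurchan \cite{CDK}. They bounded the violation of the fluctuation-dissipation theorem (FDT) by the entropy production, and noted that no violation survives if $f$ falls faster than $1/t$. This restricts $f$ only if one assumes that the FDT is violated, which is itself an unproved property of the dynamics.

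Our purpose is to derive such a restriction from equilibrium information alone. Let $q$ be the SG order parameter defined by a vanishing field. The main result is
\begin{equation}
 \liminf_{t\to\infty}\ \max_{t\le u\le t^d}\ u(\ln u)^2f(u)\ \ge\ \frac{q}{2(\ln d)^2}.
 \label{main}
\end{equation}
As in \cite{KO}, we combine a static inequality with a bound on dissipation. What is new is a measure of the domain size for which both can be proved when the ordered states are unknown.

Section 2 defines the model and collects the tools. The growth law is treated in Sect.~3 and the quasi-equilibrium regime in Sect.~4. Section 5 compares the bounds with numerical results and states their limitations.

\section{Model and Method}

We consider
\begin{equation}
 {\cal H}=-\sum_{\langle ij\rangle}J_{ij}S_iS_j,\qquad S_i=\pm1,
\end{equation}
on a periodic hypercubic lattice of even side $L$, with $N=L^d$ and $d\ge2$. The bonds are independent and identically distributed with $|J_{ij}|\le1$, which includes the $\pm J$ model of \cite{HYT}. The Gibbs measure at temperature $T=1/\beta>0$ is $\mu$, with average $\langle\cdots\rangle$. We write $[\cdots]_J$ for the bond average and $\E$ for the average over all other randomness at fixed bonds. For a random vector $X\in\mathbb R^N$ we put $\|X\|^2=N^{-1}[\E|X|^2]_J$.

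The initial configuration $S(0)$ is uniformly random. One time step redraws all spins of the even sublattice $A$ from the heat-bath probabilities, and then all spins of the odd sublattice $B$. Let $\mu_t$ be the law of $S(t)$ at fixed bonds and let $D$ denote relative entropy. The excess free energy per spin, in units of $T$, is
\begin{equation}
 f(t)=N^{-1}[D(\mu_t\|\mu)]_J .
\end{equation}
It is nonincreasing, and $f(0)\le\beta d$.

The static input is the response to a field of independent standard Gaussian variables $g_i$:
\begin{equation}
 \Phi(s)=N^{-1}\bigl[\E\ln\langle e^{\sqrt s\,g\cdot S}\rangle\bigr]_J,\qquad
 \qeq(s)=1-\frac{2\Phi(s)}{s}.
\end{equation}
By Gaussian integration by parts, $\qeq(s)$ is the mean of the EA parameter $N^{-1}\sum_i[\E\langle S_i\rangle^2]_J$ over field variances between $0$ and $s$. In particular $0\le\qeq\le1$. We define
\begin{equation}
 q=\liminf_{s\to0}\lim_{L\to\infty}\qeq(s).
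\end{equation}
For symmetric bonds, a gauge transformation turns a uniform field $h$ into a field with random signs, and replacing the signs by Gaussians changes $\Phi$ by $O(s^2)$, where $s=(\beta h)^2$. Hence $q=1-T\chi$ whenever the equilibrium susceptibility $\chi$ exists. The condition $q>0$ is the usual definition of the SG phase by the departure from the Curie law.

The limit $L\to\infty$ of $\Phi$ exists by the standard subadditivity argument. Local dynamical averages do not depend on $L$ once $L$ is large. For $f$ we pass to any sequence of sizes along which $f(t)$ converges for every $t$. Propositions 1 and 2 and Theorem 1 hold for each $L$, and the asymptotic results refer to this limit.

We call a random vector $X$ \emph{$K$-sub-Gaussian} if $\E e^{a\cdot(X-\E X)}\le e^{K|a|^2/2}$ for all vectors $a$. Mutual information is denoted by $I$.

\begin{lemma}\label{lem:sg}
(a) If $X$ is $K$-sub-Gaussian under a law $P$, then for every law $P'$,
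\[
 |\E_{P'}X-\E_PX|^2\le2K\,D(P'\|P).
\]
In particular, $\E|\E(X|Y)-\E X|^2\le2K\,I(X;Y)$ for any random variable $Y$.

(b) A vector of independent $\pm1$ variables is $1$-sub-Gaussian.

(c) After $n$ sublattice updates from a deterministic or uniform start, the configuration is $(2n+1)^d$-sub-Gaussian.
\end{lemma}

\begin{proof}
(a) The Gibbs variational inequality gives
$a\cdot(\E_{P'}X-\E_PX)\le D(P'\|P)+K|a|^2/2$. Optimize over $a$. For the second claim, take for $P'$ the conditional law given $Y$ and average. Part (b) is Hoeffding's lemma.

(c) Attach to each site its initial spin and the random numbers used to update it. These data are independent between sites. Each final spin depends only on the data within distance $n$, so the data of one site enter at most $K=(2n+1)^d$ spins. Finner's generalized H\"older inequality \cite{Finner} then gives $\E\prod_iF_i\le\prod_i(\E F_i^K)^{1/K}$, where $F_i=e^{a_i(S_i-\E S_i)}$. Hoeffding's lemma bounds the $i$th factor by $e^{Ka_i^2/2}$.
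\end{proof}

It is convenient to view the dynamics as a Markov chain of sublattice configurations. Write $S(t)=(x_{2t-1},x_{2t})$, with odd indices on $A$ and even indices on $B$. For $k\ge0$, $x_{k+1}$ is drawn from the product measure $\mu(\cdot|x_k)$, whose mean we call $m(x_k)$. Let $D_k$ be the relative entropy of the law of $(x_k,x_{k+1})$ with respect to $\mu$, so that $D(\mu_t\|\mu)=D_{2t-1}$. For $k\ge0$, $D_k$ is also the relative entropy of $x_k$ alone with respect to the marginal of $\mu$. The chain rule therefore gives
\begin{equation}
 D_{k-1}-D_k=\E\,D\bigl({\rm law}(x_{k-1}|x_k)\,\big\|\,\mu(\cdot|x_k)\bigr),\qquad k\ge0 .
 \label{chain}
\end{equation}

Following the forward-backward decomposition of Lyons and Zheng \cite{LZ}, we put
\begin{equation}
 \xi_k=x_{k+1}-m(x_k),\qquad \zeta_k=x_{k-1}-m(x_k),\qquad b_k=\E(\zeta_k|x_k).
\end{equation}
The $\xi_k$ are martingale differences, and $b_k$ vanishes in equilibrium. Let $\xi(u)=(\xi_{2u},\xi_{2u+1})$, a vector on the whole lattice, and define $\zeta(u)$ and $b(u)$ in the same way. Then
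\begin{equation}
 S(u+1)-S(u)=\xi(u)-\zeta(u).
 \label{decomp}
\end{equation}
Lemma \ref{lem:sg}(a),(b) and (\ref{chain}) give
\begin{equation}
 \E|b(u)|^2\le2\{D(\mu_u\|\mu)-D(\mu_{u+1}\|\mu)\}.
 \label{current}
\end{equation}

Equations (\ref{chain})--(\ref{current}) hold for an arbitrary initial law $\nu$. Since $\E S(u+1)-\E S(u)=-\E b(u)$, the Cauchy--Schwarz inequality yields a speed limit of the type found in \cite{CDK}:
\begin{equation}
 |\E_\nu S(\tau)-\E_\nu S(0)|^2\le2\tau\,D(\nu\|\mu).
 \label{speed}
\end{equation}

\section{Growth Law of Domain Size}

To measure the order present at time $t$, we ask how well $S(t)$ can be reconstructed from a weak noisy copy,
\begin{equation}
 Y_s=s\,S(t)+B_s .
\end{equation}
Here $B_s$ is an independent standard Brownian motion in $\mathbb R^N$. This is the Gaussian channel underlying stochastic localization \cite{SL}. We define the pinned overlap
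\begin{equation}
 q_t(s)=\bigl\|\E(S(t)|Y_s)\bigr\|^2 .
\end{equation}
It is the overlap of two replicas drawn from $\mu_t$ conditionally on the same $Y_s$. Its slope at $s=0$ is $\sum_rG(r,t)$, where $G(r,t)=[(\E S_0(t)S_r(t))^2]_J$ is the replica correlation function used to extract $R(t)$ in \cite{HYT}. Heuristically, the sign of a domain of size $R$ becomes detectable when $sR^d\sim1$.

Put $m_s=\E(S(t)|Y_s)$. We use three standard facts of filtering theory \cite{filter}. First, $Y_s$ is a sufficient statistic for the path $(Y_{s'})_{s'\le s}$, so $m_s$ is a martingale and $q_t(s)$ is nondecreasing. Second, the innovation $W_s=Y_s-\int_0^sm_{s'}ds'$ is a standard Brownian motion. Third, Duncan's formula reads
\begin{equation}
 I(S(t);Y_s)=\frac12\int_0^s\bigl(N-\E|m_{s'}|^2\bigr)ds'\le\frac{sN}{2}.
 \label{duncan}
\end{equation}

The first step shows that a state of low free energy must be ordered on large scales.

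\begin{proposition}\label{prop:static}
For all $t\ge0$ and $s>0$,
\begin{equation}
 q_t(s)\ge\qeq(s)-\frac{2f(t)}{s}.
 \label{static}
\end{equation}
\end{proposition}

\begin{proof}
As in the variational formula of Bou\'e and Dupuis \cite{BD}, we correlate the trial state with the Gaussian field. Take $W_s$ as the field, and the conditional law $\nu$ of $S(t)$ given $Y_s$ as the trial state. The Gibbs variational principle gives
\[
 \ln\langle e^{W_s\cdot S}\rangle\ge W_s\cdot m_s-D(\nu\|\mu).
\]
Since $W_s$ is a function of the observed path,
\[
 \E\,W_s\cdot m_s=\E\,W_s\cdot S(t)=sN-\int_0^s\E|m_{s'}|^2ds' .
\]
Moreover $\E D(\nu\|\mu)=D(\mu_t\|\mu)+I(S(t);Y_s)$. The vector $W_s$ has the law of $\sqrt s\,g$. Using (\ref{duncan}) and averaging over the bonds, we obtain
\[
 \Phi(s)\ge\frac s2-\frac12\int_0^sq_t(s')\,ds'-f(t).
\]
The monotonicity of $q_t$ gives (\ref{static}).
\end{proof}

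The second step shows that such order can only be built by dissipation.

\begin{proposition}\label{prop:dyn}
For all integers $0\le t_0\le t$ and all $s>0$,
\begin{equation}
 \sqrt{q_t(s)}\le\sqrt s\,\Bigl\{(4t_0+1)^{d/2}+\sqrt{t-t_0}\Bigr\}
 +\sum_{u=t_0}^{t-1}\sqrt{2\{f(u)-f(u+1)\}} .
 \label{dyn}
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{decomp}),
\[
 S(t)=S(t_0)+M-\sum_{u=t_0}^{t-1}\zeta(u),\qquad M=\sum_{u=t_0}^{t-1}\xi(u).
\]
We condition each term on $Y_s$. The observation depends on the trajectory only through $S(t)$, so by (\ref{duncan}) its mutual information with any function of the trajectory is at most $sN/2$.

Spin-reversal symmetry gives $\E S(t_0)=0$. Lemma \ref{lem:sg}(a),(c) with $n=2t_0$ then gives
\[
 \|\E(S(t_0)|Y_s)\|^2\le(4t_0+1)^ds .
\]

Given the past, each $\xi_k$ is centered and $1$-sub-Gaussian on its sublattice. Each sublattice occurs $t-t_0$ times in $M$. Successive conditioning shows that $M$ is centered and $(t-t_0)$-sub-Gaussian, so
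\[
 \|\E(M|Y_s)\|^2\le(t-t_0)s .
\]

The last sum contains $\zeta_k$ only for $k\le2t-1$. For these $k$, the Markov property makes $x_{k-1}$ independent of $Y_s$ given $x_k$. Hence $\E(\zeta(u)|Y_s)=\E(b(u)|Y_s)$. By Jensen's inequality and (\ref{current}),
\[
 \|\E(\zeta(u)|Y_s)\|^2\le2\{f(u)-f(u+1)\}.
\]
The triangle inequality completes the proof.
\end{proof}

Eliminating $q_t(s)$ between the two propositions gives an inequality that contains only equilibrium data and $f$.

\begin{theorem}\label{thm:master}
At every temperature, for all integers $0\le t_0\le t$ and all $s>0$,
\begin{equation}
 \Bigl(\qeq(s)-\frac{2f(t)}s\Bigr)_+^{1/2}
 \le\sqrt s\,\Bigl\{(4t_0+1)^{d/2}+\sqrt{t-t_0}\Bigr\}
 +\sum_{u=t_0}^{t-1}\sqrt{2\{f(u)-f(u+1)\}} .
 \label{master}
\end{equation}
\end{theorem}

Its consequences in the SG phase are as follows.

\begin{theorem}\label{thm:growth}
Suppose that $q>0$. Then
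\begin{align}
 &\liminf_{t\to\infty}\ \max_{t\le u\le t^d}\ u(\ln u)^2f(u)\ge\frac{q}{2(\ln d)^2},
 \label{window}\\
 &\liminf_{t\to\infty}\ (4t+1)^df(t)\ge\frac{q^2}{8}.
 \label{pointwise}
\end{align}
In particular, $f(t)=O(t^{-a})$ is impossible for any $a>1$.
\end{theorem}

\begin{proof}
Put $K=(4t+1)^d$. With $t_0=t$, (\ref{master}) gives $f(t)\ge s\{\qeq(s)-Ks\}/2$. The choice $s=q/(2K)$ proves (\ref{pointwise}).

For (\ref{window}), suppose that the maximum is at most a constant $A_0$ along a sequence $t\to\infty$. Apply (\ref{master}) between the times $t$ and $t_1=t^d$, with $s=1/(t_1\ln t_1)$. Then $f(t_1)/s\le A_0/\ln t_1\to0$, and the first term on the right is $O((\ln t)^{-1/2})$. Writing $\Delta_u=f(u)-f(u+1)$, we get
\begin{equation}
 \sum_{u=t}^{t_1-1}\sqrt{2\Delta_u}\ge\sqrt q-o(1).
 \label{length}
\end{equation}
Let $w_u=u\ln u$, so that $\sum_{u=t}^{t_1-1}1/w_u\to\ln d$. Summation by parts and $w_u-w_{u-1}\le1+\ln u$ give
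\[
 \sum_{u=t}^{t_1-1}w_u\Delta_u
 \le\frac{A_0}{\ln t}+A_0\sum_{u=t+1}^{t_1-1}\frac{1+\ln u}{u(\ln u)^2}
 \longrightarrow A_0\ln d .
\]
By the Cauchy--Schwarz inequality, the left side of (\ref{length}) is at most $\sqrt{2A_0}\,\ln d+o(1)$. Hence $A_0\ge q/\{2(\ln d)^2\}$.
\end{proof}

The history before $t_0$ enters only through spin-reversal symmetry and Lemma \ref{lem:sg}(c). Theorem \ref{thm:growth} therefore remains true if the quench is replaced by any cooling schedule of finite duration.

Theorem \ref{thm:master} also covers a critical point, where $\qeq(s)$ is expected to vanish as a power of $s$.

\begin{corollary}
Suppose that $\qeq(s)\ge c\,s^\kappa$ for small $s$, with $c>0$ and $0\le\kappa<1$. If $f(t)=O(t^{-a})$, then $a\le1+d\kappa/(1-\kappa)$.
\end{corollary}

\begin{proof}
Assume that $a$ is larger. In (\ref{master}) take $t=t_0^d$ and $s=c_0t^{-1/(1-\kappa)}$. Since $st=c_0^{1-\kappa}s^\kappa$, the first term on the right is below $\frac12\sqrt{cs^\kappa}$ if $c_0$ is small. Since $d\ge2$, we have $a>(1+\kappa)/(1-\kappa)$, so $f(t)/s=o(s^\kappa)$. Finally, $\sum_{u=n}^{2n-1}\sqrt{\Delta_u}\le\sqrt{nf(n)}$. Summing over dyadic blocks shows that the last term of (\ref{master}) is $O(t_0^{(1-a)/2})=o(s^{\kappa/2})$. This contradicts (\ref{master}) for large $t_0$.
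\end{proof}

We shall also need to know that $f$ tends to zero. The next statement is a quantitative form of Holley's theorem, obtained by standard methods. It reflects the bound $\psi\le d-1$ on the barrier exponent \cite{FH}. Below, $c,c',\dots$ are positive constants depending only on $d$ and $T$.

\begin{proposition}\label{prop:upper}
For $t\ge2$, $f(t)\le c\,(\ln t)^{-1/(d-1)}$.
\end{proposition}

\begin{proof}
For a set of sites $V$, let $\mu_VF$ be the conditional expectation of $F\ge0$ given the spins outside $V$. Put
\[
 \Ent_VF=\langle F\ln F\rangle-\langle\mu_VF\ln\mu_VF\rangle ,
\]
which increases with $V$.

Let $V$ be a cube of side $\ell$, and let $\pi$ be its Gibbs measure with any boundary condition. We use two known inequalities. The first is the general bound on the spectral gap \cite{gap},
\[
 \Var_\pi G\le e^{c\ell^{d-1}}\sum_{i\in V}\pi(\Var_iG),
\]
where $\Var_i$ is the conditional variance with respect to $S_i$. The second is \cite{DSC}
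\[
 \pi(F\ln F)-\pi(F)\ln\pi(F)\le\frac{\ln(1/\pi_{\min}-1)}{1-2\pi_{\min}}\,\Var_\pi\sqrt F ,
\]
whose prefactor is at most $c\ell^d$. The variance of $\sqrt F$ never exceeds the entropy of $F$, and each site lies in $A$ or in $B$. Averaging over boundary conditions, we find
\begin{equation}
 \Ent_VF\le\Gamma\,(\Ent_{V\cap A}F+\Ent_{V\cap B}F),\qquad\Gamma=e^{c'\ell^{d-1}} .
 \label{cube}
\end{equation}

Choose disjoint, mutually nonadjacent cubes $V_1,V_2,\dots$ of side $\ell$, whose union $U$ misses at most $dN/\ell$ sites for large $L$. Inequality (\ref{cube}) extends to $U$ by tensorization \cite{CP}, as follows. Let $V_{<j}=V_1\cup\dots\cup V_{j-1}$. Telescoping gives $\Ent_UF=\sum_j\Ent_{V_j}(\mu_{V_{<j}}F)$, and we apply (\ref{cube}) to each term. Averages over different cubes commute, so data processing gives
\[
 \sum_j\Ent_{V_j\cap A}(\mu_{V_{<j}}F)\le\sum_j\Ent_{V_j\cap A}(\mu_{V_{<j}\cap A}F)
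 =\Ent_{U\cap A}F\le\Ent_AF .
\]
The same holds for $B$.

Now take $F=d\mu_t/d\mu$ with $t\ge1$. Then $\Ent_BF=0$, and $\Ent_AF=D_{2t-1}-D_{2t}\le D_{2t-1}-D_{2t+1}$. The difference $D(\mu_t\|\mu)-\Ent_UF$ is the relative entropy of the spins outside $U$. It is at most $cN/\ell$, since every heat-bath probability is at least $(1+e^{4d\beta})^{-1}$. Hence
\[
 f(t)\le c/\ell+\Gamma\{f(t)-f(t+1)\}.
\]
Summing over $1\le t\le n$ gives $f(n)\le c/\ell+\Gamma f(0)/n$. For large $n$, take the largest $\ell$ with $\Gamma\le\sqrt n$.
\end{proof}

These results also give a growth law for the domain volume itself. For $q>0$, define it by
\[
 1/{\cal V}(t)=\inf\{s:\ \liminf_{L\to\infty}q_t(s)\ge q/2\}.
\]
Use (\ref{static}) with $s=8f(t)/q$, (\ref{dyn}) with $t_0=t$, and Proposition \ref{prop:upper}. For all large $t$ this gives
\begin{equation}
 c\,q\,(\ln t)^{1/(d-1)}\le\frac{q}{8f(t)}\le{\cal V}(t)\le\frac{2(4t+1)^d}{q}.
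 \label{volume}
\end{equation}
Thus the domain volume diverges everywhere in the SG phase.

\section{Bounds in Quasi-Equilibrium}

We turn to the autocorrelation function
\begin{equation}
 C(\tau;t_w)=N^{-1}[\E\,S(t_w)\cdot S(t_w+\tau)]_J
\end{equation}
and to two related quantities,
\begin{equation}
 \bar C(\tau;t_w)=\Bigl\|\frac1{\tau+1}\sum_{v=0}^{\tau}S(t_w+v)\Bigr\|^2,\qquad
 Q(\tau;t_w)=\bigl\|\E(S(t_w+\tau)|S(t_w))\bigr\|^2 .
\end{equation}
The first is the autocorrelation averaged over all pairs of times in $[t_w,t_w+\tau]$. The second is the overlap of two clones that separate at time $t_w$ \cite{CD,BBM}. The following theorem limits how far they can fall below the static order parameter.

\begin{theorem}\label{thm:qe}
Let $t_w,\tau\ge1$ and $f(t_w)>0$. Put $s=(f(t_w)^2/\tau)^{1/3}$. At every temperature,
\begin{equation}
 \min\{\bar C(\tau;t_w),\,Q(\tau;t_w)\}\ge\qeq(s)-6\,\{\tau f(t_w)\}^{1/3},
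 \label{plateau}
\end{equation}
and
\begin{equation}
 C(\tau;t_w)\ge Q(\tau;t_w)-2(2\tau+1)^{d/2}\sqrt{f(t_w)-f(t_w+\tau)} .
 \label{CQ}
\end{equation}
\end{theorem}

\begin{proof}
Write $f=f(t_w)$, and let $Y_s$ be the noisy copy of $S(t_w)$. Given $Y_s$, the later evolution is the heat-bath dynamics started from the conditional law $\nu$ of $S(t_w)$. By (\ref{duncan}), $N^{-1}[\E D(\nu\|\mu)]_J\le f+s/2$. Hence (\ref{speed}) gives
\[
 \|\E(S(t_w+v)-S(t_w)|Y_s)\|\le\sqrt{\tau(s+2f)},\qquad0\le v\le\tau .
\]
By Jensen's inequality, the average of $\E(S(t_w+v)|Y_s)$ over $v$ has norm at most $\bar C^{1/2}$. Its value at $v=\tau$ has norm at most $Q^{1/2}$, because $Y_s$ is independent of the future given $S(t_w)$. With Proposition \ref{prop:static}, this yields
\[
 \min\{\bar C,Q\}^{1/2}\ge\bigl(\qeq(s)-2f/s\bigr)_+^{1/2}-\sqrt{\tau(s+2f)} .
\]
Let $\epsilon=(\tau f)^{1/3}$. We may assume $\epsilon\le1$, since otherwise (\ref{plateau}) is trivial. Our choice of $s$ gives $f/s=\epsilon$ and $\tau(s+2f)\le3\epsilon^2$. Since $\qeq\le1$, it follows that
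\[
 \min\{\bar C,Q\}\ge\qeq(s)-(2+2\sqrt3)\epsilon ,
\]
which proves (\ref{plateau}).

For (\ref{CQ}), note that $NC$ is the sum of $[\E\,x_j\cdot x_{j+2\tau}]_J$ over $j=2t_w-1$ and $j=2t_w$. For each $j$, let $k=j+\tau$ be the midpoint, and put
\[
 y_j^-=\E(x_j|x_k),\qquad y_j^+=\E(x_{j+2\tau}|x_k).
\]
The Markov property gives $\E\,x_j\cdot x_{j+2\tau}=\E\,y_j^-\cdot y_j^+$.

The law of $(x_j,\dots,x_k)$ has relative entropy $D_j$ with respect to the stationary chain. The conditional laws given $x_k$ therefore have mean relative entropy $D_j-D_k$. In the stationary chain, $x_{k-1},\dots,x_j$ is itself a heat-bath trajectory of $\tau$ sublattice updates started from $x_k$, so its endpoint has mean $y_j^+$. Lemma \ref{lem:sg}(a),(c) gives
\[
 \E|y_j^--y_j^+|^2\le2(2\tau+1)^d(D_j-D_k)\le2(2\tau+1)^d(D_{2t_w-1}-D_{2t_w+2\tau-1}).
\]
Since $|y_j^+|^2\le N/2$, the Cauchy--Schwarz inequality gives
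\[
 C\ge N^{-1}\sum_j[\E|y_j^+|^2]_J-2(2\tau+1)^{d/2}\sqrt{f(t_w)-f(t_w+\tau)} .
\]
Finally, $k\ge2t_w$ implies $\E(y_j^+|S(t_w))=\E(x_{j+2\tau}|S(t_w))$. By Jensen's inequality, the first term on the right is at least $Q$.
\end{proof}

Suppose now that $q>0$. Proposition \ref{prop:upper} gives $s\le f(t_w)^{2/3}\to0$ as $t_w\to\infty$, so $\qeq(s)\ge q-o(1)$ uniformly in $\tau$. Three conclusions follow.

First, $\bar C$ and $Q$ stay above $q-o(1)$ for all lags $\tau\ll1/f(t_w)$. The constant in (\ref{plateau}) depends on neither $d$ nor $T$. Under (\ref{droplet}), the plateau thus lasts at least until $\tau\sim R(t_w)^{d-\theta}$.

Second, $C$ itself stays above $q-o(1)$ for $\tau\ll f(t_w)^{-1/d}$. In particular,
\begin{equation}
 \liminf_{t_w\to\infty}C(\tau;t_w)\ge q\qquad\hbox{for every }\tau .
\end{equation}
The EA parameter defined by the double limit that is extrapolated in \cite{HYT} is therefore at least the static value $q$.

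Third, if $t_w$ is large and $\bar C(\tau;t_w)\le q-\delta$ for a fixed $\delta>0$, then
\begin{equation}
 f(t_w)\ge\frac{(\delta/12)^3}{\tau}.
 \label{tradeoff}
\end{equation}
If the plateau ends at a lag proportional to $t_w$, as in full aging, then $f(t_w)\ge{\rm const}/t_w$ at all large times, with no logarithm.

\section{Discussion and Summary}

We now compare the bounds with the numerical growth laws. This step, unlike the theorems, relies on the droplet relation (\ref{droplet}). With that relation, (\ref{window}) says that $R(u)$ is at most of order $(u\ln^2u)^{1/(d-\theta)}$ somewhere in every late interval $[t,t^d]$. Any asymptotic power law $R\sim t^{1/z(T)}$ must then satisfy
\begin{equation}
 z(T)\ge d-\theta .
\end{equation}
This gives $z(T)\ge3.18$ in four dimensions with the value $\theta=0.82$ used in \cite{HYT}, and about $2.8$ in three dimensions with $\theta\simeq0.2$. Both exclude diffusive growth, whereas the finite speed of propagation gives only $z\ge1$. The measured exponents are larger, for example $z(0.8)\simeq9.4$ in three dimensions \cite{Janus}, so we do not expect the bound to be sharp for Ising spins. In the spherical mean-field SG, however, the energy does relax as $1/t$ \cite{CD}. This suggests that a better exponent would need more specific information on the domain walls.

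Several limitations remain. Theorems \ref{thm:master} and \ref{thm:qe} are unconditional, but Theorem \ref{thm:growth} assumes $q>0$. For symmetric bonds this is supported by simulations in $d\ge3$, while a proof of SG order is still open \cite{Pei}. Without an assumption such as full aging, the exponent $1$ is obtained on every interval $[t,t^d]$ and not at each time. The bounds do not decide between logarithmic and power-law growth, and they do not determine the crossover function. Finally, the proofs are given for the two-sublattice dynamics only.

In summary, we have bounded the aging of the EA model by its equilibrium response to a weak field. Throughout the SG phase, the excess free energy cannot fall faster than $1/(t\ln^2t)$ in the sense of (\ref{main}), and the domain volume diverges according to (\ref{volume}). The time-averaged autocorrelation remains above the static order parameter, up to a vanishing error, for lags small compared with the inverse excess free energy. These statements hold at arbitrarily long times and require no assumption on the number or the nature of the pure states.

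\end{document}
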